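\documentclass{article}
\usepackage{amsmath,amssymb}

\renewcommand{\refname}{Bibliography}
\newtheorem{prop}{Proposition}
\newtheorem{Th}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rr}{\mathbf{r}}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf The Darboux-Bianchi-B\"acklund transformation and total curvature on soliton surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first part of this paper gives a sharp integral estimate for dressing with the unitary reduction. A Darboux matrix of degree $N$ changes the Zakharov-Shabat field $q$ so that $\int|\tilde q-q|\le N(\pi+2\int|q|)$. The background, the interval, the poles and their multiplicities are arbitrary. The bound is optimal for every $N$ and every value of $\int|q|$, and it extends to $n\times n$ linear problems. In particular, an $N$-soliton field satisfies $\int|\tilde q|\le\pi N$, and all cases of equality are found. The second part applies the estimate to soliton surfaces. An $N$-fold Darboux-Bianchi transform of a space curve of total curvature $\K$ has total curvature at most $2\pi N+(2N+1)\K$. Consequently, $N$-soliton vortex filaments and asymptotic lines of $N$-soliton pseudospherical surfaces have total curvature at most $2\pi N$, and a knot tied by $N$ solitons has bridge number at most $N$.
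\end{abstract}

\section{Introduction}

For many integrable systems one equation of the {\bf linear problem} reads
\begin{equation}\label{ZS}
\Phi,_x=U\Phi\ ,\qquad U=i\lambda J+Q\ ,
\end{equation}
where $J$ is a constant hermitean $n\times n$ matrix and $Q=Q(x)$ is continuous and anti-hermitean. The other independent variables will be mere parameters, and a prime will also denote $\partial/\partial x$. The basic example is
\begin{equation}\label{NLS}
J=\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\end{equation}
It is shared by the nonlinear Schr\"odinger, Hirota, modified Korteweg-de Vries and sine-Gordon equations. Larger matrices cover the matrix Schr\"odinger and resonant wave systems.

A {\bf Darboux matrix} turns (\ref{ZS}) into a problem of the same form with a new field $\tilde Q$. Through the Sym-Tafel formula \cite{Sym} it also acts on {\bf soliton surfaces}. Cie\'sli\'nski \cite{Ci98} presented a compact formula for adding $N$ solitons to any such surface in $\mathbb R^3$, and described in detail one and two solitons on a vortex filament (see also \cite{LSW}, and \cite{Ci09} for general $n$). His formulas keep the new surface within a fixed distance of the old one. They give no evident control of how much its coordinate curves can bend, since they involve the inverse of an oscillating $N\times N$ matrix which degenerates when poles merge. For (\ref{NLS}) the curvature of these curves is $2|q|$, so what is needed is an $L^1$ estimate.

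Estimates in other norms are known. Let $z_1,\dots,z_N$ be the zeros of the determinant of the Darboux matrix. The pointwise bound $|\tilde q-q|\le2\sum\im z_k$ is classical (compare \cite{GGMN}, and \cite{BT} for finite-gap solutions). On the zero background the trace formula gives $\int|\tilde q|^2=4\sum\im z_k$. Koch and Tataru \cite{KT} studied soliton addition in Sobolev spaces, uniformly for $z_k$ in a compact subset of the upper half-plane. For the $L^1$ norm there are exact results on special real fields: $N\operatorname{sech}x$ is an $N$-soliton field \cite{SY}, and the $L^1$ norm of a single-lobe field determines its number of eigenvalues \cite{KS}.

In this paper we prove that, for any background and on any interval,
\begin{equation}\label{main}
\int|\tilde q-q|\,dx\ \le\ N\Big(\pi+2\int|q|\,dx\Big)\ .
\end{equation}
The right-hand side does not contain the $z_k$, and it cannot be lowered for any $N$ and any value of $\int|q|$. We have not found (\ref{main}) in the literature, even for $q=0$.

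The case $N=1$ shows the mechanism. Let $(u,v)^T$ solve (\ref{ZS}), (\ref{NLS}) at $\lambda=z_1$, and put $\eta=\im z_1$, $\theta=\arctan|v/u|$. Then, almost everywhere,
\[
|\tilde q-q|=2\eta\sin2\theta\ ,\qquad \theta'\ge\eta\sin2\theta-|q|\ .
\]
Since $0\le\theta\le\pi/2$, integration gives (\ref{main}). Iterating this estimate only yields a bound of order $3^N$, even on the zero background. We avoid iteration by attaching $N$ angles to the whole Darboux matrix at once.

These angles have two precursors. Real sine-Gordon multi-solitons are sums of arctangents of eigenvalues of a Cauchy-type matrix, which is the basis of the soliton-particle correspondence of Ruijsenaars and Schneider \cite{RS,BB}. In linear systems theory, the $L^1$ norm of an impulse response is at most twice the sum of the Hankel singular values \cite{GCP}. Proposition~\ref{key} below can be viewed as a nonlinear counterpart of that inequality, valid on an arbitrary background.

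\section{The Darboux matrix of degree $N$}

We call $D=D(x,\lambda)$ a {\bf Darboux matrix of degree $N$} if $D\Phi$ solves a problem of the form (\ref{ZS}) with the same $J$ and, for every $x$:
\begin{itemize}
\item $D$ is rational in $\lambda$, \ $D(\infty)=I$ \ and \ $D^\dagger(\bar\lambda)D(\lambda)=I$;
\item the poles of $D$ lie in $\im\lambda<0$, and $\det D$ has $N$ zeros $z_1,\dots,z_N$, counted with multiplicity.
\end{itemize}
By Potapov's factorization theorem \cite{Po}, these two conditions mean that for each $x$
\begin{equation}\label{product}
D=\prod_{k=1}^N\Big(I+\frac{\bar z_k-z_k}{\lambda-\bar z_k}P_k\Big)\ ,
\end{equation}
where $\im z_k>0$ and the $P_k$ are orthogonal projectors of rank one.

\begin{rem}
A scalar factor $f(\lambda)$ does not affect $\tilde Q$, and can always be used to move the poles into the lower half-plane. For $n=2$ this only replaces some $P_k$ by $I-P_k$. Thus every $N$-fold iteration of the one-soliton transformation, with arbitrary non-real poles, has degree $N$. For $n>2$ the degree is counted after the poles have been moved.
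\end{rem}

\subsection*{The transfer matrix form}

Let $A$ be a constant $N\times N$ matrix with spectrum in the upper half-plane, and let the $n\times N$ matrix $F(x)$ solve
\begin{equation}\label{F}
F'=iJFA+QF\ .
\end{equation}
If $A=\diag(z_k)$, the columns of $F$ are the usual vectors $\Phi(z_k)p_k$ with constant $p_k$. For a constant or $x$-dependent $n\times n$ matrix $C$ we define the {\bf Gram matrix}
\begin{equation}\label{gram}
S[C]:=\int_0^\infty F_y^\dagger\,C\,F_y\,dy\ ,\qquad F_y:=Fe^{iAy}\ ,
\end{equation}
and we write $S:=S[I]$. The matrix $S[C]$ is the unique solution of
\begin{equation}\label{syl}
S[C]\,A-A^\dagger S[C]=iF^\dagger CF\ .
\end{equation}

\begin{lem}\label{deriv}
If $C$ is constant and commutes with $J$, then
\[
S[C]'=-F^\dagger JCF+S\big[\,[C,Q]\,\big]\ .
\]
\end{lem}

\begin{pf}
By (\ref{F}) we have $F_y'=J\partial_yF_y+QF_y$. Hence
$(F_y^\dagger CF_y)'=\partial_y(F_y^\dagger JCF_y)+F_y^\dagger[C,Q]F_y$. It remains to integrate over $y$.
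\end{pf}

The following representation is known (see Sakhnovich \cite{Sa}, and also \cite{Ci09}). We include a proof in our conventions.

\begin{lem}\label{rep}
If $S(x_0)>0$, then $S(x)>0$ for all $x$, and
\begin{equation}\label{D}
D=I-iFS^{-1}(\lambda-A^\dagger)^{-1}F^\dagger
\end{equation}
is a Darboux matrix of degree $N$, with
\begin{equation}\label{Qt}
\tilde Q=Q+[R,J]\ ,\qquad R:=FS^{-1}F^\dagger\ .
\end{equation}
Every Darboux matrix of degree $N$ is of this form.
\end{lem}

\begin{pf}
The kernel of $S(x)$ is $A$-invariant and is annihilated by $F(x)$. If it is non-trivial, it contains an eigenvector $f$ of $A$. Then $Ff$ solves (\ref{ZS}) at the corresponding eigenvalue and vanishes at one point. So it vanishes identically, which gives $S(x_0)f=0$, a contradiction.

From (\ref{syl}) we get $AS^{-1}-S^{-1}A^\dagger=iS^{-1}F^\dagger FS^{-1}$. This identity yields $D^\dagger(\bar\lambda)D(\lambda)=I$ and $\det D=\det(\lambda-A)/\det(\lambda-A^\dagger)$. Together with $S'=-F^\dagger JF$ it also yields
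\[
(FS^{-1})'=iJFS^{-1}A^\dagger+\tilde QFS^{-1}\ .
\]
Using in addition $(F^\dagger)'=-iA^\dagger F^\dagger J-F^\dagger Q$, we obtain $D'=\tilde UD-DU$ with $\tilde U=i\lambda J+\tilde Q$.

Conversely, write a given Darboux matrix at $x_0$ in the form (\ref{product}). Choose $F_k$ in the image of $P_k$ with $|F_k|^2=2\im z_k$, and put $F(x_0)=(F_1,\dots,F_N)$. Let $A^\dagger$ be upper triangular, with diagonal entries $\bar z_k$ and entries $-iF_j^\dagger F_k$ for $j<k$. Then $S(x_0)=I$ by (\ref{syl}). Expanding the triangular resolvent, we see that (\ref{D}) equals (\ref{product}) at $x_0$.

Finally, two Darboux matrices $D_1,D_2$ which agree at $x_0$ are identical. Indeed, $D_1D_2^{-1}=\tilde\Phi_1\tilde\Phi_2^{-1}$, where $\tilde\Phi_1,\tilde\Phi_2$ are the solutions of the two transformed problems equal to $I$ at $x_0$. This matrix is entire and rational in $\lambda$ and equals $I$ at infinity.
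\end{pf}

A change of basis $F\to FG$, $A\to G^{-1}AG$ replaces $S[C]$ by $G^\dagger S[C]G$ and preserves $D$. If $Af=zf$, then (\ref{syl}) gives $D(z)Ff=0$, which is the familiar Neugebauer condition.

\subsection*{Angles of the Darboux matrix}

Fix a real number $c$. Let $P_+$ be the spectral projector of $J$ for the eigenvalues greater than $c$, and put
\[
P_-:=I-P_+\ ,\qquad J_+:=(J-c)P_+\ge0\ ,\qquad J_-:=(c-J)P_-\ge0\ .
\]
The Gram matrix splits as $S=S_++S_-$, where $S_\pm:=S[P_\pm]\ge0$. At each $x$ we can therefore choose vectors $f_1,\dots,f_N$ such that
\begin{equation}\label{basis}
S_-f_j=t_j\,Sf_j\ ,\qquad f_j^\dagger Sf_k=\delta_{jk}\ ,\qquad t_j=\sin^2\theta_j\ ,\quad 0\le\theta_j\le\frac\pi2\ .
\end{equation}
We call the $\theta_j$ the {\bf angles} of $D$. Their sum $\Theta(x)$ lies in $[0,N\pi/2]$. Note that $S^{-1}=\sum f_jf_j^\dagger$.

\section{Integral estimates for soliton fields}

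We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\tr$ for the trace norm.

\subsection*{The main inequality}

\begin{prop}\label{key}
Let $X:=J_+^{1/2}RJ_-^{1/2}$. For any $x_1<x_2$,
\[
\int_{x_1}^{x_2}\|X\|_\tr\,dx\ \le\ \Theta(x_2)-\Theta(x_1)+N\int_{x_1}^{x_2}\|P_+QP_-\|\,dx\ .
\]
\end{prop}

\begin{pf}
Replacing $J$ by $J-c$ and $F$ by $Fe^{-icAx}$ changes neither $R$ nor the angles. So we assume $c=0$. Put $Q_0:=P_+QP_-$. Then $[P_+,Q]=Q_0+Q_0^\dagger$, and Lemma~\ref{deriv} gives
\begin{equation}\label{Spm}
S_+'=-F^\dagger J_+F+S[Q_0+Q_0^\dagger]\ ,\qquad S_-'=F^\dagger J_-F-S[Q_0+Q_0^\dagger]\ .
\end{equation}
Define
\[
\alpha_j:=J_+^{1/2}Ff_j\ ,\qquad\beta_j:=J_-^{1/2}Ff_j\ ,\qquad d_j:=f_j^\dagger(S_-'-t_jS')f_j\ .
\]
Thus $X=\sum\alpha_j\beta_j^\dagger$. Since $S_-'-t_jS'=(1-t_j)S_-'-t_jS_+'$, we have
\begin{equation}\label{dj}
d_j=(1-t_j)|\beta_j|^2+t_j|\alpha_j|^2-f_j^\dagger S[Q_0+Q_0^\dagger]f_j\ .
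\end{equation}
By (\ref{gram}) and (\ref{basis}), the functions $y\mapsto P_-F_yf_j$ and $y\mapsto P_+F_yf_j$ have squared $L^2(0,\infty)$ norms $t_j$ and $1-t_j$. The Cauchy-Schwarz inequality therefore bounds the last term of (\ref{dj}) by $2\|Q_0\|\sqrt{t_j(1-t_j)}$. Applying the inequality of arithmetic and geometric means to the other two terms, we get
\begin{equation}\label{dj2}
d_j\ \ge\ 2\sqrt{t_j(1-t_j)}\,\big(|\alpha_j||\beta_j|-\|Q_0\|\big)\ .
\end{equation}

The angles may cross or reach $0$ and $\pi/2$, so we do not differentiate them individually. For $\varepsilon>0$ let
\[
h_\varepsilon(t):=\int_0^t\frac{d\tau}{2\sqrt{\tau(1-\tau)+\varepsilon}}\ ,\qquad
w_\varepsilon(t):=\sqrt{\frac{t(1-t)}{t(1-t)+\varepsilon}}\ .
\]
Put $T:=S^{-1}S_-$ and $\Theta_\varepsilon:=\Tr h_\varepsilon(T)$. The function $h_\varepsilon$ is analytic near $[0,1]$. Hence $\Theta_\varepsilon$ is continuously differentiable and
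\[
\Theta_\varepsilon'=\Tr\big(\dot h_\varepsilon(T)\,T'\big)=\sum_j\dot h_\varepsilon(t_j)\,f_j^\dagger ST'f_j=\sum_j\dot h_\varepsilon(t_j)\,d_j\ ,
\]
where the dot means $d/dt$ and we used $ST'=S_-'-S'T$. Since $0\le w_\varepsilon\le1$, the inequality (\ref{dj2}) gives
\[
\Theta_\varepsilon'+N\|Q_0\|\ \ge\ \sum_jw_\varepsilon(t_j)|\alpha_j||\beta_j|\ \ge\ \|X_\varepsilon\|_\tr\ ,
\]
where
\[
X_\varepsilon:=\sum_jw_\varepsilon(t_j)\,\alpha_j\beta_j^\dagger=J_+^{1/2}F\,w_\varepsilon(T)S^{-1}F^\dagger J_-^{1/2}
\]
is continuous in $x$. We integrate over $[x_1,x_2]$ and let $\varepsilon\to0$. Then $h_\varepsilon(t)\to\arcsin\sqrt t$, so $\Theta_\varepsilon\to\Theta$. Moreover, $t_j=0$ implies $\beta_j=0$, and $t_j=1$ implies $\alpha_j=0$. Hence $X_\varepsilon\to X$ at every point, and Fatou's lemma completes the proof.
\end{pf}

Let $J=\sum a_j\Pi_j$, with distinct eigenvalues $a_j$ and spectral projectors $\Pi_j$. For $a_j>a_k$ choose $c=\frac12(a_j+a_k)$. Then (\ref{Qt}) gives
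\[
\Pi_j(\tilde Q-Q)\Pi_k=-(a_j-a_k)\,\Pi_jR\,\Pi_k=-2\,\Pi_jX\Pi_k\ .
\]
Compression by projectors does not increase the trace norm, and $0\le\Theta\le N\pi/2$. We arrive at the main result.

\begin{Th}\label{T1}
For every Darboux matrix of degree $N$, every pair $a_j>a_k$ and every bounded or unbounded interval,
\[
\int\|\Pi_j(\tilde Q-Q)\Pi_k\|_\tr\,dx\ \le\ N\Big(\pi+2\int\|P_+QP_-\|\,dx\Big)\ ,
\]
where $P_\pm$ correspond to $c=\frac12(a_j+a_k)$. In the case (\ref{NLS}) this is the inequality (\ref{main}).
\end{Th}

\subsection*{Extremal multi-soliton fields}

In the rest of this section $J,Q$ are given by (\ref{NLS}) and $c=0$. We denote the rows of $F$ by $u$ and $v$, so that
\begin{equation}\label{qt}
\tilde q-q=-2\,uS^{-1}v^\dagger\ .
\end{equation}
For distinct positive numbers $\eta_1,\dots,\eta_N$ we shall use the partial fractions
\begin{equation}\label{pf}
\prod_{k}\frac{s-\eta_k}{s+\eta_k}=1-\sum_j\frac{\rho_j}{s+\eta_j}\ ,\qquad
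\rho_j=2\eta_j\prod_{k\ne j}\frac{\eta_j+\eta_k}{\eta_j-\eta_k}\ .
\end{equation}
Setting $s=\eta_k$ gives
\begin{equation}\label{cauchy}
\sum_j\frac{\rho_j}{\eta_j+\eta_k}=1\qquad(k=1,\dots,N)\ .
\end{equation}
The Cauchy matrix in (\ref{cauchy}) is positive definite, so these equations determine the $\rho_j$. If $\eta_1>\dots>\eta_N$, the sign of $\rho_k$ is $(-1)^{k-1}$.

\begin{Th}\label{T2}
Let $q=0$. Then $\int_{\mathbb R}|\tilde q|\,dx\le\pi N$. Equality holds if and only if, in a suitable basis,
\begin{itemize}
\item $A=\diag(\nu+i\eta_k)$, with one real $\nu$ and $\eta_1>\dots>\eta_N>0$;
\item $u_k(0)/v_k(0)=(-1)^{k-1}e^{i\varphi_0}\gamma_k$, with one real $\varphi_0$ and $0<\gamma_k<\infty$.
\end{itemize}
In that case $-e^{-i(2\nu x+\varphi_0)}\tilde q$ is positive.
\end{Th}

\begin{pf}
The inequality is contained in Theorem~\ref{T1}. For $q=0$ we have
\begin{equation}\label{vac}
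u'=iuA\ ,\qquad v'=-ivA\ ,\qquad S_+'=-u^\dagger u\ ,\qquad S_-'=v^\dagger v\ .
\end{equation}

{\it Sufficiency.} This is the classical arctangent formula (compare \cite{RS,BB}). The parameters $\nu,\varphi_0$ only multiply (\ref{qt}) by $e^{i(2\nu x+\varphi_0)}$, so we set them to zero. By the sign condition we can rescale the columns of $F$ so that $u,v$ are real and $u_kv_k=\rho_k$ for all $x$.

Put $M=\diag(\eta_k)$ and $Z:=S_+$, so that $Z_{jk}=u_ju_k/(\eta_j+\eta_k)$ and $Z>0$. By (\ref{cauchy}), $vZ=u$. Multiplying $ZM+MZ=u^Tu$ by $Z^{-1}$ on both sides, we see that $Z^{-1}$ solves the equation (\ref{syl}) for $S_-$. Hence $S=Z+Z^{-1}$ and
\[
\tilde q=-2\,u(I+Z^2)^{-1}u^T=2\,(\Tr\arctan Z)'\ .
\]
So $\tilde q<0$. Since $Z\to0$ as $x\to+\infty$ and $Z^{-1}\to0$ as $x\to-\infty$, the integral of $|\tilde q|$ is $\pi N$.

{\it Necessity, step 1.} Assume equality. By Proposition~\ref{key}, $\Theta$ increases from $0$ to $N\pi/2$. Thus all $t_j$ tend to $0$ at $-\infty$ and to $1$ at $+\infty$. The ranks of $S_\pm$ are constant, because $u=u(0)e^{iAx}$ and $v=v(0)e^{-iAx}$. Therefore $S_\pm>0$ and $0<t_j<1$ everywhere. We may now take $\varepsilon=0$ in the proof of Proposition~\ref{key}. With $\alpha_j=uf_j$ and $\beta_j=vf_j$,
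\begin{equation}\label{chain}
\frac{|\tilde q|}2=\Big|\sum_j\alpha_j\bar\beta_j\Big|\le\sum_j|\alpha_j||\beta_j|\le\sum_j\frac{(1-t_j)|\beta_j|^2+t_j|\alpha_j|^2}{2\sqrt{t_j(1-t_j)}}=\Theta'\ .
\end{equation}
The outer terms are continuous and have equal integrals. Hence equality holds throughout, for every $x$ and every basis (\ref{basis}). In particular $|\alpha_j|=\cot\theta_j\,|\beta_j|$.

For fixed $t\in(0,1)$, the function $\det(S_--tS)$ is analytic in $x$ and non-zero for large $x$. So no $t_j$ is constant on an interval. Choose an interval on which the eigenvalues of $T$ have constant multiplicities, and hence are smooth. Shrink it so that their derivatives do not vanish.

Let $t$ be one of these eigenvalues and $f$ any eigenvector with $f^\dagger Sf=1$. Then
\[
t'=f^\dagger(S_-'-tS')f=2(1-t)|vf|^2\ .
\]
The linear form $v$ is thus injective on each eigenspace. It follows that on our interval the $t_j$ are distinct and all $\beta_j\ne0$. By (\ref{chain}), the products $\alpha_j\bar\beta_j$ have a common argument $\varphi=\arg(-\tilde q)$, which is smooth. This can be written as
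\begin{equation}\label{uvZ}
u=e^{i\varphi}\,vZ\ ,\qquad Z:=(S_-^{-1}S_+)^{1/2}\ ,\qquad Zf_j=\cot\theta_j\,f_j\ .
\end{equation}

{\it Step 2.} Fix $x_0$ in this interval and use the $f_j(x_0)$ as a constant basis, with phases chosen so that $v_j(x_0)>0$. Write $s_j=\sin\theta_j$, $c_j=\cos\theta_j$ and $\hat u=e^{-i\varphi}u$. At $x_0$ we have
\[
S_-=\diag(s_j^2)\ ,\quad S_+=\diag(c_j^2)\ ,\quad v_j=s_jb_j\ ,\quad\hat u_j=c_jb_j\ ,\quad b_j>0\ .
\]
The equations (\ref{syl}) for $S_\pm$ become
\[
s_j^2A_{jk}-s_k^2\bar A_{kj}=is_js_kb_jb_k\ ,\qquad c_j^2A_{jk}-c_k^2\bar A_{kj}=ic_jc_kb_jb_k\ .
\]
Since the angles are distinct, these equations give
\[
A=\diag(\nu_j)+iM\ ,\qquad M_{jk}=\frac{b_jb_k\,s_kc_k}{\sin(\theta_j+\theta_k)}\ ,
\]
with some real $\nu_j$.

By (\ref{vac}), the derivative of $Z^2$ is real at $x_0$. As $Z(x_0)$ is diagonal and positive, $Z'(x_0)$ is real as well. Differentiating (\ref{uvZ}), we get
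\[
i\hat uA=i\varphi'\hat u-ivAZ+vZ'\ .
\]
The imaginary part of the $j$-th entry reads $2\nu_j\hat u_j=\varphi'\hat u_j$. Thus all $\nu_j$ are equal to one number $\nu$.

{\it Step 3.} We stay at $x_0$. With $H:=\diag(s_jc_j)>0$, the matrix $HM$ is symmetric and $S_+=HZ$. So there is a real $G$ with $G^THG=I$ and $G^{-1}MG=\diag(\eta_k)$. Here $\eta_k>0$, because the spectrum of $A$ lies in the upper half-plane.

Since $G^TS_+G=G^{-1}ZG$, in the new basis we have $Z=S_+$, and (\ref{syl}) gives
\[
Z_{jk}=\frac{\hat u_j\hat u_k}{\eta_j+\eta_k}\ .
\]
This matrix is invertible, so the $\eta_k$ are distinct and $\hat u_k\ne0$. The relation $\hat u=vZ$ now says that the numbers $\hat u_jv_j$ solve (\ref{cauchy}). Hence
\[
u_k/v_k=e^{i\varphi}\rho_k/v_k^2\qquad\text{at }x_0\ ,
\]
with real $v_k$. Passing from $x_0$ to $0$ multiplies these ratios by a common phase and by positive numbers. Ordering the $\eta_k$, we obtain the stated conditions.
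\end{pf}

\subsection*{Extremal backgrounds}

The second term of (\ref{main}) is optimal too, simultaneously with the first.

\begin{Th}\label{T3}
Fix $N\ge1$ and $\mu\ge0$. Consider all smooth, real, compactly supported $q$ with $\|q\|_{L^1}=\mu$, and all Darboux matrices of degree $N$. Then
\[
\sup\|\tilde q-q\|_{L^1}=N(\pi+2\mu)\ ,\qquad\sup\|\tilde q\|_{L^1}=\pi N+(2N+1)\mu\ .
\]
\end{Th}

\begin{pf}
The upper bounds follow from (\ref{main}), and the case $\mu=0$ from Theorem~\ref{T2}. Let $\mu>0$. We take $A=\diag(i\eta_k)$ and real $F$. The ratios $\xi_k=u_k/v_k$ satisfy
\begin{equation}\label{ric}
\xi_k'=-2\eta_k\xi_k+q\,(1+\xi_k^2)\ .
\end{equation}
At any point we may rescale the columns of $F$ to $(\xi_k,1)^T$. Then $S_{jk}=(1+\xi_j\xi_k)/(\eta_j+\eta_k)$, and (\ref{qt}), (\ref{cauchy}) give, for small $\xi$,
\begin{equation}\label{lin}
\tilde q-q=-2\sum_k\rho_k\xi_k+O(|\xi|^3)\ .
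\end{equation}
Suppose that $q$ is supported in $x\ge0$ and $\xi_k(0)=0$, and drop the nonlinear terms in (\ref{ric}) and (\ref{lin}). By the Laplace transform and (\ref{pf}), $\tilde q$ is then replaced by $Bq$, where
\[
B=B_N\cdots B_1\ ,\qquad B_kg=g-2\,e_{\eta_k}*g\ ,\qquad e_\eta(x)=2\eta e^{-2\eta x}\,\mathbf 1_{x>0}\ .
\]

{\it Choice of the poles.} We use widely separated scales, a standard device for testing bounds like that of \cite{GCP}. Fix $\varepsilon>0$ and a smooth $g\ge0$ supported in $[0,1]$ with $\int g=1$. For fixed $f,h\in L^1$ and a constant $\kappa$ we have, as $\eta\to0$,
\[
\big\|e_\eta*f-({\textstyle\int}f)\,e_\eta\big\|_{L^1}\to0\ ,\qquad\|h+\kappa e_\eta\|_{L^1}\to\|h\|_{L^1}+|\kappa|\ .
\]
The function $g_k=B_k\cdots B_1g$ has integral $(-1)^k$. Hence, if $\eta_k$ is small enough once $\eta_1,\dots,\eta_{k-1}$ are fixed, the $k$-th step raises both $\|g_k\|_{L^1}$ and $\|g_k-g\|_{L^1}$ by more than $2-\varepsilon/N$. We fix $\eta_1>\dots>\eta_N$ such that
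\[
\|Bg-g\|_{L^1}>2N-\varepsilon\ ,\qquad\|Bg\|_{L^1}>2N+1-\varepsilon\ .
\]

{\it Choice of the background.} For an integer $m$ and $L\ge1$ put
\[
q(x)=\frac\mu m\sum_{l=0}^{m-1}g(x-lL)\ ,\qquad\delta:=\max q=\frac\mu m\max g\ .
\]
Let $\delta<\eta_N$ and $\xi_k(0)=0$. As long as $|\xi_k|\le1$, the equation (\ref{ric}) gives
\[
|\xi_k|\le\eta_k^{-1}\,e_{\eta_k}*q\le\delta/\eta_k<1\ .
\]
So this bound holds for all $x\ge0$, and $\|\xi_k\|_{L^1(0,\infty)}\le\mu/\eta_k$. The term $q\xi_k^2$ changes $\xi_k$ by at most $\mu\delta^2/(2\eta_k^3)$ in $L^1$. Together with (\ref{lin}) this shows that, for small $\delta$,
\[
\|\tilde q-Bq\|_{L^1(0,\infty)}\le C\delta^2\ ,
\]
where $C$ does not depend on $m$ and $L$.

Choose $m$ so large that $C\delta^2<\varepsilon$. As $L\to\infty$, the norms $\|Bq-q\|_{L^1}$ and $\|Bq\|_{L^1}$ tend to $\mu\|Bg-g\|_{L^1}$ and $\mu\|Bg\|_{L^1}$. Hence there are $L$ and a finite $x_*$ such that
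\begin{equation}\label{window}
\int_0^{x_*}|\tilde q-q|>2N\mu-(\mu+1)\varepsilon\ ,\qquad\int_0^{x_*}|\tilde q|>(2N+1)\mu-(\mu+1)\varepsilon\ .
\end{equation}

{\it Adding the solitons.} Keep $q$ and change the initial values to $\xi_k(0)=(-1)^{k-1}e^{-2\eta_k\ell}$. For large $\ell$ the inequalities (\ref{window}) persist, by continuous dependence on initial values. For $x<0$ we have $q=0$, and $\tilde q$ is a fixed extremal field of Theorem~\ref{T2} translated by $\ell$ to the left. Thus $\int_{-\infty}^0|\tilde q|\to\pi N$ as $\ell\to\infty$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{pf}

These examples can be placed in the plane spanned by two eigenvectors of any $J$, after rescaling $\lambda$. So Theorem~\ref{T1} is sharp for every $J$ and every pair $a_j>a_k$.

\section{Total curvature on soliton surfaces}

Let $\lambda$ be real and $\Phi$ unitary. The {\bf Sym-Tafel formula} $\rr=\frac12\Phi^{-1}\Phi,_\lambda$ defines a curve in the space of anti-hermitean matrices, with
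\begin{equation}\label{rx}
\rr'=\tfrac i2\,\Phi^{-1}J\Phi\ ,\qquad\rr''=\tfrac i2\,\Phi^{-1}[J,Q]\Phi\ .
\end{equation}
Its {\bf Darboux-Bianchi transform} is $\tilde\rr=\rr+\frac12\Phi^{-1}D^{-1}D,_\lambda\Phi$. The trace of the added term is constant, and we discard it as a translation. By (\ref{product}), the difference $\tilde\rr-\rr$ is bounded. We denote by $\K$ and $\tilde\K$ the total curvatures of corresponding arcs of $\rr$ and $\tilde\rr$.

\subsection*{Curves in $\mathbb R^3$}

In the case (\ref{NLS}) we identify ${\bf su}(2)$ with $\mathbb R^3$ by $a\cdot b=-2\Tr(ab)$. By (\ref{rx}), $x$ is the arc length and the curvature is $2|q|$. Up to sign and an additive constant, the torsion is $(\arg q)'$. Every smooth space curve arises in this way \cite{Ha,Sym}. For $\lambda=\operatorname{Re}z_1$ the one-soliton transformation is the bicycle correspondence of \cite{BLPT}. Theorems~\ref{T1}, \ref{T2} and \ref{T3} now take the following form.

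\begin{Th}\label{T4}
For any Darboux-Bianchi transformation of degree $N$ of any arc in $\mathbb R^3$,
\begin{equation}\label{KK}
\tilde\K\ \le\ 2\pi N+(2N+1)\,\K\ .
\end{equation}
For every $N$ and every value of $\K$, the right-hand side is the least upper bound of $\tilde\K$. In particular, a transform of the straight line satisfies $\tilde\K\le2\pi N$. Equality holds exactly for the data of Theorem~\ref{T2}, and these curves have positive curvature and constant torsion.
\end{Th}

Suppose that $\rr$ and $\tilde\rr$ are closed with a common period, as for the knots constructed in \cite{CI}. We apply (\ref{KK}) to $m$ periods, divide by $m$ and let $m\to\infty$.

\begin{cor}
For closed curves with a common period, $\tilde\K\le(2N+1)\K$.
\end{cor}

\subsection*{Localized Induction Equations and knots}

The Localized Induction Equation, with or without axial flow, has (\ref{ZS}), (\ref{NLS}) as the spatial part of its linear problem \cite{Ci98}. Its $N$-soliton filaments are transforms of a straight line. Thus {\it at every instant an $N$-soliton filament has total curvature at most $2\pi N$}, however the solitons collide.

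Finite total curvature implies that the unit tangent has limits at both ends. Both limits equal the direction $\mathbf e$ of the original line, because $\tilde\rr-\rr$ is bounded. A filament without self-intersections is therefore a long knot, and closing it at infinity defines a knot type.

\begin{cor}
The knot type of an embedded $N$-soliton filament has bridge number at most $N$.
\end{cor}

\begin{pf}
We adapt Milnor's argument \cite{Mi}. Let $b$ be the bridge number. For almost every unit vector $\mathbf w$ we have $\mathbf w\cdot\mathbf e\ne0$, and the height function $\mathbf w\cdot\tilde\rr$ has a finite even number $n(\mathbf w)$ of critical points, all non-degenerate. Half of them are maxima. Closing the curve by a distant arc adds one maximum, so $b\le1+n(\mathbf w)/2$. By Crofton's formula the mean of $n(\mathbf w)$ over the sphere is $\tilde\K/\pi$. Hence
\begin{equation}\label{bridge}
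b\le1+\tilde\K/(2\pi)\ .
\end{equation}

If the knot is trivial, then $b=1\le N$. Otherwise the filament is not planar. Being analytic, it has a point with non-zero curvature and torsion. Near that point the tangent indicatrix is not a geodesic of the sphere, so an arbitrarily small smooth local deformation shortens it.

Integrating the deformed tangent changes the filament slightly on a compact arc and translates one tail by a small vector. Both tails are monotone in the direction $\mathbf e$ outside a compact set, so the new curve is embedded and has the same knot type. The bound (\ref{bridge}) applies to it, with total curvature strictly less than $2\pi N$. Thus $b<N+1$.
\end{pf}

Combining this with Schubert's computation of bridge numbers \cite{Sch}, we see that the $(k,l)$ torus knot needs at least $\min(k,l)$ solitons. A connected sum of $m$ non-trivial knots needs at least $m+1$.

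\subsection*{Pseudospherical surfaces}

In asymptotic coordinates $x^1,x^2$, the linear problem for $\phi,_{12}=\sin\phi$ is \cite{Ci98}
\[
\Phi,_1=\frac i2(\zeta\sigma_3+\phi,_1\sigma_2)\Phi\ ,\qquad
\Phi,_2=-\frac i{2\zeta}(\cos\phi\ \sigma_3-\sin\phi\ \sigma_1)\Phi\ .
\]
The first equation has the form (\ref{ZS}), (\ref{NLS}) with $\lambda=\zeta/2$ and $q=\phi,_1/2$. The gauge transformation $\Psi=e^{-i\phi\sigma_2/2}\Phi$ brings the second to the same form, with $\lambda=-1/(2\zeta)$ and $q=-\phi,_2/2$.

This change of the spectral parameter preserves both half-planes. In the new gauge the Darboux matrix, multiplied on the left by the inverse of its value at $\zeta=0$, therefore again has degree $N$. A gauge transformation independent of $\zeta$ does not change $\rr$, and a change of the spectral parameter only rescales it. So Theorem~\ref{T4} applies in both directions.

\begin{cor}
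Under a Darboux-Bianchi transformation of degree $N$ of a pseudospherical surface, the asymptotic lines of both families satisfy (\ref{KK}). For $N$-soliton solutions, with a breather counted as two solitons,
\[
\int_{\mathbb R}|\tilde\phi,_1|\,dx^1\le2\pi N\ ,\qquad\int_{\mathbb R}|\tilde\phi,_2|\,dx^2\le2\pi N\ .
\]
\end{cor}

\subsection*{Soliton surfaces in higher dimensions}

For general $J\ne0$ we use the Hilbert-Schmidt norm $\|\cdot\|_2$. By (\ref{rx}), $\K=\|J\|_2^{-1}\int\|[J,Q]\|_2\,dx$.

\begin{prop}\label{sun}
For any $n$ and $J\ne0$, and any arc with finite $\K$,
\[
|\tilde\K-\K|\le8N+\frac{16N}\pi\int\|Q\|\,dx\ .
\]
In particular, $\tilde\K\le8N$ on the zero background.
\end{prop}

\begin{pf}
By (\ref{Qt}), $[J,\tilde Q-Q]=-(Y+Y^\dagger)$, where
\[
Y=\sum_{a_j>a_k}(a_j-a_k)^2\,\Pi_jR\,\Pi_k\ .
\]
Hence $\|[J,\tilde Q-Q]\|_2=\sqrt2\,\|Y\|_2\le\sqrt2\,\|Y\|_\tr$. Let $X_c$ be the matrix of Proposition~\ref{key} for a given $c$. Since
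\[
\int_{a_k}^{a_j}\sqrt{(a_j-c)(c-a_k)}\,dc=\frac\pi8(a_j-a_k)^2\ ,
\]
we have $Y=\frac8\pi\int X_c\,dc$, where $c$ runs between the extreme eigenvalues of $J$. This interval has length at most $\sqrt2\,\|J\|_2$. For each $c$, Proposition~\ref{key} gives $\int\|X_c\|_\tr\,dx\le N(\pi/2+\int\|Q\|\,dx)$. Multiplying these factors proves the claim.
\end{pf}

\section{Conclusions}

The Gram matrix of a unitary Darboux transformation splits into two non-negative parts, and their ratio defines $N$ angles. The sum of these angles controls the change of the soliton field in $L^1$. The resulting bounds are linear in $N$ and independent of the poles. For the fields, and for curves in $\mathbb R^3$, they are optimal. They add to the explicit formulas of \cite{Ci98} global geometric information valid for any number of solitons on any background.

Two questions are left open. We do not know whether a knot of bridge number $N$ can be tied by $N$ solitons for every $N$. We also do not know whether the bound $8N$ in Proposition~\ref{sun} can be replaced by $2\pi N$ for all $J$.

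\end{document}
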